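\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{bm,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\UH}{\mathsf{H}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\explain}[2]{\overset{\text{\tiny #1}}{#2}}
\newcommand{\Beta}[2]{\mathsf{Beta}\left(#1,#2\right)}

\begin{document}

\title{A Short Proof of the Weak Recovery Lower Bound\\ for Phase Retrieval with Subsampled Haar Sensing Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a uniformly random unit vector in $\mathbb C^n$ from $m$ noisy intensity measurements, taken with $n$ columns of an $m\times m$ Haar unitary matrix. Dudeja, Ma and Maleki proved that the Bayes risk is asymptotically trivial when $m/n\to\delta<2$. We give an elementary, self-contained proof of their theorem. The Cauchy--Schwarz inequality and unitary invariance reduce the problem to the overlap of two unit vectors in $\mathbb C^m$ that are conditionally independent given the measurements. The moments of the squared overlap are at most those of a $\Beta{1}{\frac{m-1}{2}}$ variable, and what remains is one Beta integral. The resulting bound is non-asymptotic and independent of the noise level. It shows that the Bayes risk is $1-O(1/n)$ for every $\delta<2$.
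\end{abstract}

\section{Introduction}

\subsection{Motivation}
In phase retrieval one observes the magnitudes of the entries of $\bm A\bm x_\star$ and tries to infer $\bm x_\star\in\mathbb C^n$. Sensing matrices used in imaging, such as coded diffraction patterns, often have orthogonal columns. A tractable model with this property is the subsampled Haar matrix
\begin{equation}\label{eq:haar}
\bm A=\bm H\bm S,\qquad \bm H\sim\text{Unif}(\mathbb U(m)),\qquad \bm S=\begin{bmatrix}\bm I_n\\ \bm 0\end{bmatrix}\in\mathbb C^{m\times n},\qquad m\ge n .
\end{equation}
In this model, spectral estimators correlate with the signal in the noiseless problem once the sampling ratio $\delta=m/n$ exceeds $2$ \cite{DBMM,MDXMW}. Dudeja, Ma and Maleki \cite{DMM} proved the converse: below $2$, no estimator does. Their proof is a long asymptotic analysis, and the value $2$ emerges only at its end, in a limit of vanishing noise. We show that the converse follows from a short computation at finite $m$ and $n$.

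\subsection{Our main contribution}
Let $\bm A$ be as in \eqref{eq:haar}, let $\bm x_\star$ be uniform on the unit sphere of $\mathbb C^n$, and let $\bm\epsilon\sim\mathcal N(\bm 0,\bm I_m)$, all three being independent. The measurements and the Bayes risk are
\begin{equation}\label{eq:model}
y_i=m|(\bm A\bm x_\star)_i|^2+\sigma\epsilon_i\quad(1\le i\le m),
\qquad
\Risk=\E\left\|\bm x_\star\bm x_\star^\UH-\E\left[\bm x_\star\bm x_\star^\UH\,\middle|\,\bm y,\bm A\right]\right\|^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm.

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and $n\le m\le 2n-2$, and put $d=2n-m$. Then
\begin{equation}\label{eq:main}
0\le 1-\Risk\le\sqrt{\frac{8(n-1)}{(d-1)(d+1)(d+3)}}.
\end{equation}
In particular, for every $\delta<2$ and every $\sigma>0$, we have $\Risk\to1$ as $m,n\to\infty$ with $m/n=\delta$.
\end{theorem}

The last assertion is the main theorem of \cite{DMM}. (The model itself requires $\delta\ge1$.) It follows from \eqref{eq:main} because $d=(2-\delta)n$, which makes the right side $O(1/n)$.

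To interpret the result, write $\bm M=\E[\bm x_\star\bm x_\star^\UH\mid\bm y,\bm A]$. Since conditional expectation is an orthogonal projection and $\|\bm x_\star\bm x_\star^\UH\|=1$,
\begin{equation}\label{eq:pyth}
1-\Risk=\E\|\bm M\|^2 .
\end{equation}
Any unit-norm estimator $\hat{\bm x}(\bm y,\bm A)$ therefore satisfies $\E|\hat{\bm x}^\UH\bm x_\star|^2=\E\,\hat{\bm x}^\UH\bm M\hat{\bm x}\le\sqrt{1-\Risk}$, so it is asymptotically orthogonal to the signal when $\delta<2$. Moreover, $\bm M$ has unit trace, so $1-\Risk\ge1/n$ and the order $1/n$ cannot be improved.

\subsection{Related Work}

\paragraph{Lower Bounds for Gaussian Sensing Matrices}
Mondelli and Montanari \cite{MM} showed that the weak recovery threshold for complex Gaussian matrices is $\delta=1$ at vanishing noise. Their lower bound comes from a second moment computation. Interpolation methods give the limiting Bayes risk for Gaussian matrices \cite{BKMMZ} and for products of a Gaussian matrix with an independent matrix \cite{MLKZ}.

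\paragraph{Lower Bounds for Haar Sensing Matrices}
The closest work is \cite{DMM}, which contains the only earlier proof of the limit in Theorem~\ref{thm:main} that we know of. That proof adds Gaussian side information, bounds a mutual information by a truncated second moment, and estimates the second moment for each typical $\bm y$. This requires two local central limit theorems, uniform laws of large numbers, a Laplace method with a random exponent, and a small-noise analysis of two variational problems. None of these is needed below. For generalized linear models with invariant designs, the replica method predicts the Bayes risk \cite{MLKZ}. Recent work \cite{ZJVM} analyzes spectral and message passing algorithms for such designs and describes the prediction as unproved in general.

\paragraph{Proof Techniques}
From \cite{MM,DMM} we keep the comparison with a model in which $\bm y$ and $\bm A$ are independent, and the idea of conditioning on the inner product of two replicas. Deducing non-reconstruction from a second moment by Cauchy--Schwarz is familiar from community detection \cite{BMNN}. Expanding a second moment in powers of the overlap is standard in the low-degree method \cite{KWB}. The Beta law in Lemma~\ref{lem:moments} is known as the law of the squared endpoint distance of a planar random flight \cite{Stadje,Fran}; see \cite[eq.~(1)]{LeCaer}. We compute its moments directly.

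The simplification comes from averaging over $\bm y$ before estimating anything. The second moment then becomes a series with nonnegative coefficients. Each term is at most its noiseless value, which the random flight gives exactly.

\subsection{Notation}
\paragraph{Notation for vectors and distributions}
We write $\ip{\bm a}{\bm b}=\bm a^\UH\bm b$. The vectors $\bm x,\bm x'$ are uniform on the unit sphere of $\mathbb C^n$, and $\bm u,\bm u'$ are uniform on the unit sphere of $\mathbb C^m$. They are independent of each other and of $\bm H$. A subscript on $\E$ lists the variables being averaged. The law $\Beta{1}{b}$ has density $b(1-t)^{b-1}$ on $(0,1)$ and $j$th moment $j!/(b+1)_j$, where $(a)_j=a(a+1)\cdots(a+j-1)$.

\paragraph{Notation for multi-indices}
For $\alpha\in\mathbb Z_{\ge0}^m$ we set $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and $\bm z^\alpha=\prod_i z_i^{\alpha_i}$.

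\paragraph{Notation for densities}
Let $\psi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density, and define
\[
f_{\bm y}(\bm z)=\prod_{i=1}^m\psi_\sigma\left(y_i-m|z_i|^2\right),\qquad
p(\bm y|\bm A)=\E_{\bm x}f_{\bm y}(\bm A\bm x),\qquad
p(\bm y)=\E_{\bm u}f_{\bm y}(\bm u).
\]
The last two are the conditional and marginal densities of $\bm y$, because $\bm A\bm x_\star$ has the law of $\bm u$. All three functions are strictly positive. Every exchange of integrals below involves a nonnegative integrand.

\subsection{Outline}
Section~\ref{sec:second} bounds $1-\Risk$ by a second moment and expresses it through a single random variable $T\in[0,1]$. Section~\ref{sec:overlap} bounds the moments of $T$. Section~\ref{sec:beta} combines the two to prove Theorem~\ref{thm:main}.

\section{Second Moment and Bayes Risk}\label{sec:second}
We work with the second moment of the likelihood ratio $p(\bm y|\bm A)/p(\bm y)$, weighted by a power of the overlap:
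\[
\SM=\int_{\mathbb R^m}\frac{\E_{\bm A,\bm x,\bm x'}\left[f_{\bm y}(\bm A\bm x)\,f_{\bm y}(\bm A\bm x')\,|\ip{\bm x}{\bm x'}|^4\right]}{p(\bm y)}\diff\bm y .
\]

\begin{lemma}\label{lem:cs}
We have $(1-\Risk)^2\le\SM$.
\end{lemma}
\begin{proof}
Given $(\bm y,\bm A)$, the signal has density $w(\bm x)=f_{\bm y}(\bm A\bm x)/p(\bm y|\bm A)$ with respect to the uniform law. Thus $\bm M=\E_{\bm x}[w(\bm x)\bm x\bm x^\UH]$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|\bm M\|^4=\left(\E_{\bm x,\bm x'}\left[w(\bm x)w(\bm x')|\ip{\bm x}{\bm x'}|^2\right]\right)^2
\le\E_{\bm x,\bm x'}\left[w(\bm x)w(\bm x')|\ip{\bm x}{\bm x'}|^4\right].
\end{equation}
By \eqref{eq:pyth},
\[
(1-\Risk)^2=\left(\E_{\bm A}\int\|\bm M\|^2\,p(\bm y|\bm A)\diff\bm y\right)^2
\explain{(a)}{\le}\E_{\bm A}\int\|\bm M\|^4\,\frac{p(\bm y|\bm A)^2}{p(\bm y)}\diff\bm y
\explain{(b)}{\le}\SM .
\]
Step (a) is the Cauchy--Schwarz inequality together with $\int p(\bm y)\diff\bm y=1$, and step (b) is \eqref{eq:jensen}.
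\end{proof}

Next we eliminate the sensing matrix. Draw $\bm y$ from $p(\bm y)$. Given $\bm y$, draw $\bm z$ and $\bm z'$ independently from the density $f_{\bm y}(\cdot)/p(\bm y)$ with respect to the uniform law on the unit sphere of $\mathbb C^m$. In other words, $\bm z$ and $\bm z'$ are two posterior samples of $\bm A\bm x_\star$ for an observer who sees $\bm y$ but not $\bm A$. Since $\int f_{\bm y}(\bm z)\diff\bm y=1$, each of them is marginally uniform. Define
\[
T=|\ip{\bm z}{\bm z'}|^2 .
\]
The pair $(\bm z,\bm z')$ has a density with respect to the law of $(\bm u,\bm u')$, so $T<1$ almost surely.

\begin{lemma}\label{lem:invariance}
For $2\le n\le m$, we have $\displaystyle \SM=\frac{n-1}{m-1}\,\E\left[\frac{T^2}{(1-T)^{m-n}}\right]$.
\end{lemma}
\begin{proof}
The inner product of two independent uniform unit vectors in $\mathbb C^N$, $N\ge2$, is distributed as one coordinate of such a vector. It is rotation invariant and its squared modulus is $\Beta{1}{N-1}$. Its density on the unit disc is therefore
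\[
\rho_N(q)=\frac{N-1}{\pi}\,(1-|q|^2)^{N-2}.
\]
Fix $\bm y$. Two pairs of unit vectors in $\mathbb C^m$ with the same inner product differ by a unitary map. Hence, for unit vectors $\bm v,\bm v'$, the average $\E_{\bm H}[f_{\bm y}(\bm H\bm v)f_{\bm y}(\bm H\bm v')]$ depends only on $q=\ip{\bm v}{\bm v'}$. Call it $\Phi(q)$, and put
\[
h(q)=|q|^4\,\frac{\rho_n(q)}{\rho_m(q)}=\frac{n-1}{m-1}\cdot\frac{|q|^4}{(1-|q|^2)^{m-n}} .
\]
Then
\begin{align*}
\E_{\bm A,\bm x,\bm x'}\left[f_{\bm y}(\bm A\bm x)f_{\bm y}(\bm A\bm x')|\ip{\bm x}{\bm x'}|^4\right]
&\explain{(a)}{=}\int_{|q|<1}\Phi(q)|q|^4\rho_n(q)\diff q
=\int_{|q|<1}\Phi(q)h(q)\rho_m(q)\diff q\\
&\explain{(b)}{=}\E_{\bm u,\bm u'}\left[f_{\bm y}(\bm u)f_{\bm y}(\bm u')\,h(\ip{\bm u}{\bm u'})\right].
\end{align*}
Step (a) uses $\bm A=\bm H\bm S$ and $\ip{\bm S\bm x}{\bm S\bm x'}=\ip{\bm x}{\bm x'}$. Step (b) holds because $(\bm H\bm u,\bm H\bm u')$ has the same law as $(\bm u,\bm u')$.

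Now divide by $p(\bm y)$ and integrate over $\bm y$. The joint density of $(\bm y,\bm z,\bm z')$ is $f_{\bm y}(\bm z)f_{\bm y}(\bm z')/p(\bm y)$, so we obtain $\SM=\E\,h(\ip{\bm z}{\bm z'})$.
\end{proof}

\section{Analysis of the Overlap $T$}\label{sec:overlap}
We need the moments of the uniform law on the sphere:
\begin{equation}\label{eq:sphere}
\E|\bm u^\gamma|^2=\frac{\gamma!}{(m)_{|\gamma|}},\qquad\gamma\in\mathbb Z_{\ge0}^m .
\end{equation}
To see this, write a standard complex Gaussian vector as $\bm g=\|\bm g\|\bm u$, with $\|\bm g\|$ independent of $\bm u$. The $|g_i|^2$ are independent standard exponentials, so $\E|\bm g^\gamma|^2=\gamma!$ and $\E\|\bm g\|^{2|\gamma|}=(m)_{|\gamma|}$.

The next lemma is the only place where we use that the measurements carry no phase information.

\begin{lemma}\label{lem:moments}
Let $B\sim\Beta{1}{\frac{m-1}{2}}$. Then $\E T^j\le\E B^j$ for every integer $j\ge0$.
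\end{lemma}
\begin{proof}
By the multinomial theorem, $\ip{\bm z}{\bm z'}^j=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\bar{\bm z}^\alpha(\bm z')^\alpha$. Multiply this by its conjugate. Since $\bm z$ and $\bm z'$ are i.i.d.\ given $\bm y$,
\[
\E[T^j\mid\bm y]=\sum_{|\alpha|=|\beta|=j}\frac{(j!)^2}{\alpha!\,\beta!}\,\left|\E[\bar{\bm z}^\alpha\bm z^\beta\mid\bm y]\right|^2 .
\]
The function $f_{\bm y}$ depends only on the moduli of the coordinates. So the law of $\bm z$ given $\bm y$ is unchanged when any one coordinate is multiplied by a phase, and the terms with $\alpha\ne\beta$ vanish. For $\alpha=\beta$, Jensen's inequality gives $\E[|\bm z^\alpha|^2\mid\bm y]^2\le\E[|\bm z^{2\alpha}|^2\mid\bm y]$. Averaging over $\bm y$,
\begin{align*}
\E T^j\le\sum_{|\alpha|=j}\left(\frac{j!}{\alpha!}\right)^2\E|\bm z^{2\alpha}|^2
&\explain{(a)}{=}\frac{(j!)^2}{(m)_{2j}}\sum_{|\alpha|=j}\prod_{i=1}^m\binom{2\alpha_i}{\alpha_i}\\
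&\explain{(b)}{=}\frac{j!\;4^j\left(\frac m2\right)_j}{(m)_{2j}}
\explain{(c)}{=}\frac{j!}{\left(\frac{m+1}{2}\right)_j}=\E B^j .
\end{align*}
Step (a) applies \eqref{eq:sphere} to the uniform vector $\bm z$. For step (b), recall that $\sum_{a\ge0}\binom{2a}{a}t^a=(1-4t)^{-1/2}$. The sum over $\alpha$ is thus the coefficient of $t^j$ in $(1-4t)^{-m/2}$, which is $4^j(\frac m2)_j/j!$. Step (c) groups alternate factors of $(m)_{2j}$ to get $(m)_{2j}=4^j(\frac m2)_j(\frac{m+1}{2})_j$.
\end{proof}

\section{The Beta Integral}\label{sec:beta}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\ge n$, the function $t^2(1-t)^{-(m-n)}$ is given on $[0,1)$ by a power series with nonnegative coefficients. Applying Lemma~\ref{lem:moments} to each term in Lemma~\ref{lem:invariance}, we get
\begin{equation}\label{eq:beta}
\SM\le\frac{n-1}{m-1}\,\E\left[\frac{B^2}{(1-B)^{m-n}}\right]
=\frac{n-1}{2}\int_0^1t^2(1-t)^{\frac{d-3}{2}}\diff t
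=\frac{8(n-1)}{(d-1)(d+1)(d+3)} .
\end{equation}
Here we used $\frac{m-3}{2}-(m-n)=\frac{d-3}{2}$, and the integral converges because $d\ge2$. Lemma~\ref{lem:cs} and \eqref{eq:pyth} now give \eqref{eq:main}.
\end{proof}

This completes the proof. The three remarks below are not needed for it.

\begin{remark}[Where the threshold comes from]
If $\bm y$ revealed the moduli exactly, then $\ip{\bm z}{\bm z'}$ would be $\sum_i|z_i|^2e^{\mathrm i\theta_i}$ with independent uniform phases $\theta_i$. This is the random flight of \cite{Stadje,Fran}, and its squared length has the law of $B$. The integral in \eqref{eq:beta} sets the exponent $m/2$ of this law against the codimension $m-n$ of the range of $\bm A$. The two balance at $m=2n$.
\end{remark}

\begin{remark}[Noiseless measurements]
The bound \eqref{eq:main} also holds at $\sigma=0$. Write $\Risk(\sigma)$ for the Bayes risk. The risk of a fixed bounded continuous matrix estimator is continuous in $\sigma$, by dominated convergence. Such estimators are dense in $L^2$ of the noiseless law of $(\bm y,\bm A)$. Hence $\Risk(0)\ge\limsup_{\sigma\downarrow0}\Risk(\sigma)$.
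\end{remark}

\begin{remark}[Approaching the threshold]
For an integer $s\ge2$, replace $|\ip{\bm x}{\bm x'}|^4$ by $|\ip{\bm x}{\bm x'}|^{2s}$ in the definition of $\SM$. The same steps give
\[
(1-\Risk)^s\le\left(\E\|\bm M\|^s\right)^2\le\frac{n-1}{2}\int_0^1t^s(1-t)^{\frac{d-3}{2}}\diff t
=\frac{n-1}{2}\cdot\frac{s!}{\left(\frac{d-1}{2}\right)_{s+1}}\le n\left(\frac{2s}{d}\right)^s .
\]
For $n\ge3$, the choice $s=\lceil\ln n\rceil$ yields $1-\Risk\le2e\lceil\ln n\rceil/d$. So $\Risk\to1$ whenever $(2n-m)/\ln n\to\infty$.
\end{remark}

\section{Conclusions and Future Work}
The lower bound of \cite{DMM} follows from Cauchy--Schwarz, a ratio of two overlap densities, and a moment comparison with a Beta law. The argument leaves two questions untouched.

\paragraph{The Critical Window}
Our bounds do not determine the limiting risk when $2n-m=O(\ln n)$. For fixed $\sigma>0$, they also say nothing about how far beyond $\delta=2$ the risk remains trivial, because Lemma~\ref{lem:moments} discards the noise.

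\paragraph{Other Ensembles}
Lemma~\ref{lem:invariance} uses both that $\bm A$ preserves inner products and that its law is unitarily invariant. It would be interesting to find a substitute for invariant matrices with a general spectrum, or for coded diffraction patterns.

\end{document}
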